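\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{framed,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\local}{\textsf{LOCAL}}
\newcommand{\DS}{\textnormal{\textsc{DenseSubgraph}}}
\newcommand{\diam}{\operatorname{diameter}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}:}
\newcommand{\restate}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\par}

\title{Optimal Distributed Algorithms for Dense Subgraph Detection\\ and Low Outdegree Orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

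\begin{document}
\maketitle

\begin{abstract}
Finding a subgraph of maximum density and orienting the edges so as to minimize the largest outdegree are dual problems. Su and Vu [DISC 2020] studied their approximate versions in distributed networks. We show that both have round complexity $\Theta((\log n)/\eps)$, with or without randomness and with or without a limit on the message size. Let $D$ be the maximum density of a subgraph of the network. We prove the following.
\begin{itemize}
\item Given $\tilde D\le D$, a subgraph of density at least $(1-\eps)\tilde D$ can be found deterministically in $O((\log n)/\eps)$ \congest{} rounds. Su and Vu needed unbounded messages for this running time. Their \congest{} algorithm is randomized and takes $O((\log^3 n)/\eps^3)$ rounds.
\item An orientation with outdegrees at most $\max\{(1+\eps)D,\lceil D\rceil+1\}$ can be found deterministically in $O((\log n)/\eps)$ \congest{} rounds, without knowledge of $D$. The algorithm of Su and Vu takes $\tilde O((\log^2n)/\eps^2)$ rounds and needs an integer $\tilde D\ge D$ with $\eps\tilde D\ge32$. That of Harris, Su and Vu [PODC 2021] takes $O((\log^3n)/\eps)$ randomized \local{} rounds.
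\item Both problems need $\Omega((\log n)/\eps)$ rounds in the randomized \local{} model, for $n^{-1+\Omega(1)}\le\eps\le1/6$. This answers a question of Su and Vu.
\end{itemize}
\end{abstract}

\section{Introduction}

\paragraph{The Dense Subgraph Problem} Let $G=(V,E)$ be a simple graph. For $S\subseteq V$, let $E(S)$ be the set of edges with both endpoints in $S$. The density of a non-empty set $S$ is $d(S)=|E(S)|/|S|$, and we write $D=\max_S d(S)$. The problem of finding a set of density $D$ goes back to Picard and Queyranne \cite{PQ82} and Goldberg \cite{Gol84}.

In the distributed version, $G$ is also the communication network. The vertices have distinct $O(\log n)$-bit IDs, where $n\ge2$ is a commonly known upper bound on $|V|$. They exchange messages with their neighbors in synchronous rounds, and local computation is free. A message has $O(\log n)$ bits in the \congest{} model and any length in the \local{} model. Su and Vu \cite{SV20} introduced the following task.

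\begin{framed}
\noindent $\DS(\tilde D,\eps)$: The vertices are given $\tilde D\ge0$ and $0<\eps<1$, and each decides whether to mark itself. The marked set must be empty or have density at least $(1-\eps)\tilde D$. It may be empty only if $\tilde D>D$.
\end{framed}

They solved it deterministically in $O((\log n)/\eps)$ \local{} rounds, and with high probability in $O((\log^3n)/\eps^3)$ \congest{} rounds. Christiansen, van der Hoog and Rotenberg \cite{CHR25} later gave a deterministic \congest{} algorithm with $\mathrm{poly}(\log n,1/\eps)\cdot2^{O(\sqrt{\log n})}$ rounds. Our first result attains the \local{} bound with small messages and no randomness.

\begin{theorem}\label{thm:detect}
$\DS(\tilde D,\eps)$ can be solved deterministically in $O((\log n)/\eps)$ \congest{} rounds.
\end{theorem}

If no target $\tilde D$ is supplied, then $\Omega(\diam(G))$ rounds are needed to mark an approximately densest subgraph. Das Sarma et al.\ \cite{DLNT12} obtained the ratio $1/2-\eps$ in $O(\diam(G)\cdot(\log n)/\eps)$ rounds. Su and Vu obtained $1-\eps$ in $O(\diam(G)+(\log^4n)/\eps^4)$ randomized rounds.

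\begin{corollary}\label{cor:global}
In a connected network, a set of density at least $(1-\eps)D$ can be found deterministically in $O(\diam(G)+(\log n)/\eps)$ \congest{} rounds.
\end{corollary}

\paragraph{The Low Outdegree Orientation Problem} A $k$-orientation directs the edges so that no outdegree exceeds $k$. The least feasible $k$ is $\lceil D\rceil$ \cite{PQ82}. The distributed task considered in \cite{SV20} is the following.

\begin{framed}
\noindent The vertices are given an integer $\tilde D\ge D$ and $0<\eps<1$. They must agree on a $(1+\eps)\tilde D$-orientation.
\end{framed}

For $\eps<1/\tilde D$ this asks for a $\tilde D$-orientation, which takes $\Omega(n)$ rounds already on a cycle. Our second result covers the whole remaining range, and it does not use $\tilde D$.

\begin{theorem}\label{thm:orient}
Given only $n$ and $0<\eps<1$, an orientation with outdegrees at most $\max\{(1+\eps)D,\lceil D\rceil+1\}$ can be computed deterministically in $O((\log n)/\eps)$ \congest{} rounds. It is a $(1+\eps)\tilde D$-orientation for every integer $\tilde D\ge D$ with $\eps\tilde D\ge1$.
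\end{theorem}

\begin{table}[h]\centering\small
\caption{Distributed algorithms for low outdegree orientation.}\label{tbl}
\begin{tabular}{|l|l|l|l|l|}\hline
Reference & Rounds & Model & Ratio & Type\\\hline
Barenboim and Elkin \cite{BE10} & $O((\log n)/\eps)$ & \congest & $2+\eps$ & Det.\\\hline
Ghaffari and Su \cite{GS17} & $O((\log^4n)/\eps^3)$ & \local & $1+\eps$ & Rand.\\\hline
Harris \cite{Har19} & $\tilde O((\log^6n)/\eps^4)$ & \local & $1+\eps$ & Det.\\\hline
Harris \cite{Har19} & $\tilde O((\log^3n)/\eps^3)$ & \local & $1+\eps$ & Rand.\\\hline
Su and Vu \cite{SV20}, $\eps\tilde D\ge32$ & $\tilde O((\log^2n)/\eps^2)$ & \congest & $1+\eps$ & Det.\\\hline
Harris et al.\ \cite{HSV21}, $\eps\tilde D\ge1$ & $O((\log^3n)/\eps)$ & \local & $1+\eps$ & Rand.\\\hline
\textbf{Theorem \ref{thm:orient}}, $\eps\tilde D\ge1$ & $O((\log n)/\eps)$ & \congest & $1+\eps$ & Det.\\\hline
\end{tabular}
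\end{table}

Table \ref{tbl} lists earlier bounds. The \local{} algorithms there reverse augmenting paths. Su and Vu instead solve a linear program in $O((\log n)/\eps^2)$ rounds and round its solution with the degree splitting method of Ghaffari et al.\ \cite{GHKMSU17}. Degree splitting has since become faster, both in \congest{} \cite{BMV26} and in \local{} \cite{MNS26}, but this does not affect the cost of the linear program. In the \local{} model, the argument behind the distributed Hall theorem of Brandt et al.\ \cite{BMNSU25} can also be adapted to give $O((\log n)/\eps)$ rounds, as we explain in Appendix \ref{app:local}. That argument collects large overlapping neighborhoods.

Su and Vu proved that dense subgraph detection needs $\Omega(1/\eps)$ rounds and asked whether the factor $\log n$ is necessary. It is, for both problems.

\begin{theorem}\label{thm:lower}
There is a constant $c_0$ such that the following holds for all integers $q\ge1$, all $0<\eps\le1/6$ and all $n\ge c_0q/\eps$. A \local{} algorithm with success probability at least $2/3$ needs $\Omega(\log(\eps n/q)/\eps)$ rounds to solve $\DS((1+2\eps)q,\eps)$. The same bound holds for computing a $(1+\eps)q$-orientation of graphs with $D\le q$.
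\end{theorem}

Thus Theorems \ref{thm:detect} and \ref{thm:orient} are optimal up to a constant factor whenever $\eps\le1/6$ and $q/\eps\le n^{1-\Omega(1)}$. Our constants are large, and we have not tried to reduce them.

\paragraph{Our methods in brief} The first ingredient is a solver for the fractional orientation problem with $O((\log n)/\eps)$ iterations of one round each. In the centralized setting, Nguyen and Ene \cite{NE24}, improving on \cite{BSW19}, reached this iteration count with Sherman's area convexity \cite{She17}. Their method keeps a probability distribution on all edges and has an inner loop. Jambulapati and Tian \cite{JT23} removed such inner loops for box-simplex games. From these works we take the idea of a quadratic regularizer weighted by the multiplicative weights, and we add an extrapolation term in the spirit of \cite{CP11}. Our recurrence needs neither an inner loop nor any global normalization.

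The second ingredient replaces the random clustering of \cite{SV20}. Suppose that a $T$-round solver fails to cover an edge. It then also fails when it is run only on a ball of radius $T+1$ around that edge, so this ball contains a dense subgraph. The solver therefore tells us where to search.

The third ingredient is the rounding. As in \cite{Fis17,SV20}, we remove one bit at a time by degree splitting. We let the allowed discrepancy vary geometrically with the bit, so that the running times form a geometric series. Even with discrepancy $2$, however, this process only gives outdegree $\lceil D\rceil+2$. To save the last unit, we arrange that every vertex has discrepancy at most $1$ in one of the last nine steps.

\paragraph{Organization} Section \ref{sec:local} proves the lower bound. Section \ref{sec:congest} gives the solver and the detection algorithm, and Section \ref{sec:orient} gives the orientation algorithm. Appendix \ref{app:proofs} contains the proofs of two auxiliary lemmas.

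We write $m=|E|$, $N_r(v)$ for the set of vertices within distance $r$ of $v$, and $z(S)=\sum_{v\in S}z_v$ for a vector $z$. In the upper bounds we assume $\eps\ge n^{-2}$. Otherwise each component can be gathered at one vertex and solved exactly in $O(n^2)=O(1/\eps)$ rounds. All our accuracy parameters are therefore $\Omega(n^{-2})$.

\section{The Locality of Dense Subgraphs}\label{sec:local}

We will use the following form of the locality lemma of Su and Vu. It rests on the ball growing argument of Awerbuch \cite{Awe85}.

\begin{lemma}\label{lem:ldd}
For $0<\beta<1$ there is an $R_\beta=O((\log n)/\beta)$ with the following property. Every non-empty $S\subseteq V$ has a partition into sets $S_i$ such that each $G[S_i]$ has diameter at most $R_\beta$ and $\sum_i|E(S_i)|\ge(1-\beta)|E(S)|$. In particular, $d(S_i)\ge(1-\beta)d(S)$ for some $i$.
\end{lemma}
\begin{proof}
Work in $G[S]$. Pick a vertex $v$ and the least $r\ge1$ with $|E(N_{r+1}(v))|\le(1+\beta)|E(N_r(v))|$. Then $r\le1+\log_{1+\beta}n^2$, and at most $\beta|E(N_r(v))|$ edges leave $N_r(v)$. Make $N_r(v)$ a part, delete it, and repeat.
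\end{proof}

For the lower bound we use a dense graph in which all smaller balls are sparse. High-girth graphs are a standard tool for such bounds. See Chang and Li \cite{CL23} for $\Omega((\log n)/\eps)$ bounds on packing and covering problems.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Erd\H{o}s and Sachs \cite{ES63}, there is a connected cubic graph with $N\le\sqrt{\eps n/q}$ vertices and girth $g=\Omega(\log(\eps n/q))$. We choose $c_0$ so that $g\ge10$. Let $\ell=\lfloor1/(6\eps)\rfloor$, and replace each edge by a path with $\ell$ edges. The resulting graph $\Gamma$ has $N(3\ell-1)/2$ vertices, $3N\ell/2$ edges and girth $\ell g$.

The \emph{blow-up} of a graph replaces each vertex by $q$ vertices and each edge by a complete bipartite graph. The blow-up $G^*$ of $\Gamma$ has at most $Nq/\eps$ vertices. Its density is $3\ell q/(3\ell-1)>(1+2\eps)q$.

Suppose that an algorithm runs in $r$ rounds, where $2(\ell+r+2)+1<\ell g$. For a vertex $p$ of the cubic graph, let $U_p$ and $B_p$ be the blow-ups of the balls around $p$ in $\Gamma$ of radius $\ell$ and $\ell+r+2$, respectively. The $N$ sets $U_p$ cover $G^*$, and each $G^*[B_p]$ is the blow-up of a tree.

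For detection, call $U_p$ \emph{hit} if one of its vertices is marked. For orientation, call it hit if one of its vertices does not end with all its edges consistently oriented and with outdegree at most $(1+\eps)q$. If we run the algorithm on $G^*$ for $r$ rounds, some $U_p$ is hit with probability at least $2/3$. For detection this follows from correctness. For orientation it is certain, because $G^*$ has no $(1+\eps)q$-orientation.

Take $N$ copies of $G^*$ with disjoint IDs. In each copy, choose a $p$ such that $U_p$ is hit with probability at least $2/(3N)$, keep only $G^*[B_p]$, and choose a vertex in its outermost layer. Connect the $N$ chosen vertices by a path. This gives a connected graph $G$ with at most $N^2q/\eps\le n$ vertices.

Root each tree at the vertex whose blow-up contains the chosen vertex. Direct the blown-up edges toward the root, and direct the new path from one end to the other. This is a $q$-orientation, so $G$ has $D\le q<(1-\eps)(1+2\eps)q$. In both problems, therefore, the algorithm fails on $G$ if any of the $N$ sets $U_p$ is hit.

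The vertices in or adjacent to such a set have the same $r$-round views in $G$ as in their copy of $G^*$. Views from different copies are disjoint. Hence the algorithm succeeds on $G$ with probability at most $(1-2/(3N))^N\le e^{-2/3}<2/3$, a contradiction. It follows that $r\ge\ell(g-2)/2-5/2=\Omega(\ell g)$.
\end{proof}

\section{Deterministic Dense Subgraph Detection in the CONGEST Model}\label{sec:congest}

In this section and the next, all algorithms are deterministic and run in the \congest{} model.

\paragraph{The dual program with budgets} Give each vertex $u$ a budget $z_u\ge0$, and let
\[
P_u=\Big\{(\alpha_{eu})_{e\ni u}:\ 0\le\alpha_{eu}\le1,\ \sum_{e\ni u}\alpha_{eu}\le z_u\Big\},\qquad P=\prod_{u\in V}P_u.
\]
We look for $\alpha\in P$ with $\alpha_{eu}+\alpha_{ev}\ge1$ for every edge $e=uv$. With equal budgets, this is the dual of Charikar's linear program \cite{Cha00}, with bounded variables as in \cite{BGM14,NE24}. We write $\alpha_e=(\alpha_{eu},\alpha_{ev})$ and use the Euclidean norm and inner product on these pairs. For the $t$-th iterate $\alpha^t$, the \emph{deficit} of $e$ is $g^t_e=1-\alpha^t_{eu}-\alpha^t_{ev}\in[-1,1]$.

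\begin{algorithm}[h]
\caption{\textsc{Accelerated\_Dual}$(z,\beta)$}\label{alg:dual}
\begin{algorithmic}[1]\small
\State Let $T=\lceil1000(\ln n)/\beta\rceil$ and $\gamma=1/100$. Set $\alpha^0=0$, and $w_e^{-1}=w_e^0=1$ for all $e$.
\For{$t=0,\dots,T-1$, at every vertex $u$ and for all $e\ni u$}
\State Let $c^t_e=(1+g^t_e)/4$, \ $\rho^t_e=w_e^{t-1}/w_e^t$, \ and \ $p^t_{eu}=\rho^t_e\alpha^t_{eu}+c^t_e$.
\State Find the point $(\hat\alpha_{eu})_{e\ni u}\in P_u$ that minimizes $\sum_{e\ni u}w^t_e(\hat\alpha_{eu}-p^t_{eu})^2$.\label{ln:proj}
\State Round $\hat\alpha_{eu}$ down to a multiple of $1/(6T)$. Call it $\alpha^{t+1}_{eu}$ and send it across $e$.
\State Let $\xi^t_e=c^t_eg^{t+1}_e-\rho^t_e\ip{\alpha^t_e}{\alpha^{t+1}_e-\alpha^t_e}-1/T$ \ and \ $w^{t+1}_e=(1+\gamma\xi^t_e)w^t_e$.
\EndFor
\State Return $\bar\alpha=\frac1T\sum_{t=1}^T\alpha^t$ and $W_e=\sum_{t=0}^{T-1}c^t_ew^t_e$.
\State Return as $y_u$ the $(\lfloor z_u\rfloor+1)$-th largest $W_e$ with $e\ni u$, or $y_u=0$ if $\deg(u)\le z_u$.
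\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg:dual} takes $T$ rounds and its messages have $O(\log T)$ bits. The weights are never sent, since both endpoints of an edge can compute them. The minimizer in Line \ref{ln:proj} is unique, so the output does not depend on IDs or on any tie-breaking.

We always have $0\le c^t_e\le1/2$. If $0<\rho^t_e\le1.1$, then $|\xi^t_e|\le1/2+2.2+1<4$, and so $0<\rho^{t+1}_e\le1/0.96<1.1$. By induction these bounds hold throughout, and all weights are positive.

The analysis has two parts. An edge with a large total deficit acquires a large weight, and a large total weight shows that the program is infeasible.

\begin{lemma}\label{lem:weight}
Every edge $e$ satisfies $\sum_{t=1}^Tg^t_e\le400\ln w^T_e+12$.
\end{lemma}
\begin{proof}
We omit the subscript $e$. Let $\delta^t=\alpha^{t+1}-\alpha^t$ and $\xi^{-1}=0$. Then $1-\rho^t=\gamma\rho^t\xi^{t-1}$ and $\|\alpha^t\|\le\sqrt2$. We have
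\begin{align*}
g^tg^{t+1}&\ge\tfrac12(g^{t+1})^2-\tfrac12(g^{t+1}-g^t)^2\ge\tfrac12(g^{t+1})^2-\|\delta^t\|^2,\\
-\ip{\alpha^t}{\delta^t}&=\tfrac12\|\delta^t\|^2-\tfrac12\big(\|\alpha^{t+1}\|^2-\|\alpha^t\|^2\big),\\
(1-\rho^t)\ip{\alpha^t}{\delta^t}&\ge-2\gamma|\xi^{t-1}|\,\|\delta^t\|\ge-\gamma(\xi^{t-1})^2-\gamma\|\delta^t\|^2.
\end{align*}
Substitute these into
\[
\xi^t=\tfrac14g^{t+1}+\tfrac14g^tg^{t+1}-\ip{\alpha^t}{\delta^t}+(1-\rho^t)\ip{\alpha^t}{\delta^t}-1/T
\]
and sum over $t$. The terms $\|\alpha^t\|^2$ telescope. Since $\ln(1+s)\ge s-s^2$ for $|s|\le1/2$, we obtain
\[
\frac{\ln w^T}{\gamma}\ge\sum_{t<T}\big(\xi^t-\gamma(\xi^t)^2\big)
\ge\frac14\sum_{t=1}^Tg^t-2+\sum_{t<T}\Big[\tfrac18(g^{t+1})^2+(\tfrac14-\gamma)\|\delta^t\|^2-2\gamma(\xi^t)^2\Big].
\]
The Cauchy--Schwarz inequality, applied to the three terms that define $\xi^t$, gives $(\xi^t)^2\le(g^{t+1})^2+8\|\delta^t\|^2+3/T$. As $2\gamma\le1/8$ and $17\gamma\le1/4$, each bracket is at least $-6\gamma/T$. Hence $100\ln w^T\ge\frac14\sum_{t=1}^Tg^t-3$.
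\end{proof}

\begin{lemma}\label{lem:potential}
Every $a\in P$ satisfies $\frac12\sum_ew^T_e\le m+\gamma\sum_{e=uv}W_e(1-a_{eu}-a_{ev})$.
\end{lemma}
\begin{proof}
Let $g_e(a)=1-a_{eu}-a_{ev}$, and define
\[
\Phi_t=\sum_ew^t_e+\gamma\sum_ew^{t-1}_e\ip{\alpha^t_e}{\alpha^t_e-a_e}.
\]
The optimality conditions for Line \ref{ln:proj}, summed over all vertices, give $\sum_ew^t_e\ip{\hat\alpha_e-p^t_e}{\hat\alpha_e-a_e}\le0$. Since $p^t_{eu}\le1.6$, the function $s\mapsto(s-p^t_{eu})(s-a_{eu})$ has derivative at least $-3$ on $[0,1]$. Rounding down thus increases its value by at most $1/(2T)$, and
\[
\sum_ew^t_e\ip{\alpha^{t+1}_e}{\alpha^{t+1}_e-a_e}\le\sum_ew^t_e\Big(\ip{p^t_e}{\alpha^{t+1}_e-a_e}+\frac1T\Big).
\]
By the definitions of $p^t_e$ and $\xi^t_e$,
\begin{align*}
\ip{p^t_e}{\alpha^{t+1}_e-a_e}+\frac1T&=\rho^t_e\ip{\alpha^t_e}{\alpha^{t+1}_e-a_e}+c^t_e\big(g_e(a)-g^{t+1}_e\big)+\frac1T\\
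&=\rho^t_e\ip{\alpha^t_e}{\alpha^t_e-a_e}+c^t_eg_e(a)-\xi^t_e.
\end{align*}
Now $w^t_e\rho^t_e=w^{t-1}_e$ and $\gamma w^t_e\xi^t_e=w^{t+1}_e-w^t_e$. Therefore $\Phi_{t+1}\le\Phi_t+\gamma\sum_ec^t_ew^t_eg_e(a)$. Sum this over $t$ and use $\Phi_0=m$. Finally, $\Phi_T\ge\frac12\sum_ew^T_e$, because $\ip{\alpha^T_e}{\alpha^T_e-a_e}\ge-2$ and $w^{T-1}_e\le1.1w^T_e$.
\end{proof}

Call an edge $e=uv$ \emph{deficient} if $\bar\alpha_{eu}+\bar\alpha_{ev}<1-\beta$. In the next lemma, the passage from edge weights to vertex values follows \cite{NE24}.

\begin{lemma}\label{lem:solver}
Algorithm \ref{alg:dual} has the following properties.
\begin{enumerate}
\item[(a)] $\bar\alpha\in P$. Hence, if $(1-\beta)|E(S)|>z(S)$, then $E(S)$ contains a deficient edge.
\item[(b)] If some edge is deficient, then $\sum_{uv\in E}\min(y_u,y_v)>\sum_uz_uy_u$, and some set $S$ has $|E(S)|>z(S)$.
\end{enumerate}
\end{lemma}
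\begin{proof}
Every iterate lies in the convex set $P$. The edges of $E(S)$ thus receive at most $z(S)$ in total from $\bar\alpha$. This proves (a).

A deficient edge has $\sum_{t=1}^Tg^t_e>\beta T\ge1000\ln n$, so Lemma \ref{lem:weight} gives $w^T_e>n^2\ge2m$. By Lemma \ref{lem:potential}, we then have $\sum_eW_e(1-a_{eu}-a_{ev})>0$ for all $a\in P$. Let each $u$ spend its budget greedily on its edges in decreasing order of $W_e$, with at most $1$ per edge. This choice of $a$ satisfies
\[
\sum_{e\ni u}W_ea_{eu}=z_uy_u+\sum_{e\ni u}(W_e-y_u)^+.
\]
The first claim of (b) follows, because $W_e-(W_e-y_u)^+-(W_e-y_v)^+\le\min(y_u,y_v)$. For the second, let $S_\tau=\{u:y_u\ge\tau\}$ and use the identity
\begin{equation}\label{eq:levels}
\sum_{uv\in E}\min(y_u,y_v)-\sum_uz_uy_u=\int_0^\infty\big(|E(S_\tau)|-z(S_\tau)\big)\,d\tau.\qedhere
\end{equation}
\end{proof}

\paragraph{Finding a dense set} If $\tilde D=0$, we mark all vertices. If $0<\tilde D\le1/2$, we mark all non-isolated vertices. Otherwise we run Algorithm \ref{alg:detect}, which selects its leaders in the same way as the \local{} algorithm of \cite{SV20}.

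\begin{algorithm}[h]
\caption{$\DS(\tilde D,\eps)$ for $\tilde D>1/2$}\label{alg:detect}
\begin{algorithmic}[1]\small
\State Let $\beta=\eps/4$, $z=(1-2\beta)\tilde D$ and $L=\lceil\log_{1+\beta}(4n^2/\beta)\rceil$.
\State Run Algorithm \ref{alg:dual} on $G$ with all budgets equal to $z$. Endpoints of deficient edges become \emph{active}.
\State An active vertex $v$ is a \emph{leader} if no active vertex in $N_{2T+2}(v)$ has a smaller ID.
\For{every leader $v$, in parallel}
\State Build a BFS tree of $B=N_{T+1}(v)$. Rerun Algorithm \ref{alg:dual} on $G[B]$ with the same $z$, $\beta$ and $n$.
\State For $u\in B$ let $k_u=\lfloor\log_{1+\beta}y_u\rfloor$, or $k_u=-\infty$ if $y_u=0$. Compute $k^*=\max_{u\in B}k_u$.
\State Mark the densest of the sets $S_i=\{u\in B:k_u\ge k^*-i\}$, for $0\le i\le L$.
\EndFor
\end{algorithmic}
\end{algorithm}

\restate{Theorem \ref{thm:detect}}{$\DS(\tilde D,\eps)$ can be solved deterministically in $O((\log n)/\eps)$ \congest{} rounds.}
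\begin{proof}
If $\tilde D\le D$, then $(1-\beta)D>z$. By Lemma \ref{lem:solver}(a) there is an active vertex, and the one with the smallest ID is a leader. Leaders are more than $2T+2$ apart, so their balls are disjoint. A disjoint union of sets of density at least $(1-\eps)\tilde D$ also has at least this density. It therefore suffices to show that every leader marks such a set.

A leader has the same $T$-round view in $G[B]$ as in $G$. So it has a deficient edge in the second run too, and Lemma \ref{lem:solver}(b) applies to $G[B]$. In particular, $k^*$ is finite. Put $y'_u=(1+\beta)^{k_u}$ for $u\in S_L$, and $y'_u=0$ otherwise. Then $y'_u\le y_u\le(1+\beta)y'_u+(1+\beta)^{k^*-L}$. Since $z\ge1/4$, we also have $m(1+\beta)^{k^*-L}\le\beta z\sum_uy'_u$. Hence
\[
z\sum_{u\in B}y'_u<\sum_{uw\in E(B)}\min(y_u,y_w)\le(1+\beta)\sum_{uw\in E(B)}\min(y'_u,y'_w)+\beta z\sum_{u\in B}y'_u.
\]
Apply \eqref{eq:levels} to $y'$ with all budgets equal to $\frac{1-\beta}{1+\beta}z$. It shows that some $S_i$ has density more than $\frac{1-\beta}{1+\beta}z\ge(1-2\beta)^2\tilde D\ge(1-\eps)\tilde D$.

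The leaders are found by flooding the smallest active ID for $2T+2$ rounds. We have $1/2\le W_e\le T\cdot1.04^T$, so each $k_u$ fits in $O(\log n)$ bits. After neighbors exchange these values, the $2(L+1)$ counts $|S_i|$ and $|E(S_i)|$ are pipelined up the BFS tree. The total time is $O(T+L)=O((\log n)/\eps)$.
\end{proof}

\paragraph{Working without a target density} The vertices can compute suitable budgets on their own, by a local search whose precision doubles in each phase.

\begin{lemma}\label{lem:estimate}
For $0<\beta<1$, the vertices can compute values $\lambda_v\in[0,D]$ in $O((\log n)/\beta)$ rounds such that $\lambda(S)\ge(1-\beta)|E(S)|$ for all $S\subseteq V$.
\end{lemma}
\begin{proof}
Call $\lambda\in[0,D]^V$ \emph{$\eta$-good} if $\max_{v\in S}\lambda_v\ge(1-\eta)d(S)$ for every non-empty $S$.

We start with peeling, as in \cite{BE10}. For each $j=0,\dots,\lceil\log_2n\rceil$, run $\lfloor\log_2n\rfloor+1$ rounds, each of which deletes all vertices with fewer than $2^j$ remaining neighbors. These processes run together, with one bit per message each. Let $\lambda_v=2^j/4$ for the largest $j$ that $v$ survives, and $\lambda_v=0$ if there is none.

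If any vertex survives process $j$, then some round kept more than half of the remaining vertices, so $D\ge2^j/4$. Conversely, if $d(S)>0$, a densest subset of $S$ has minimum degree at least $\max\{1,d(S)\}$. It survives a process with $2^j\ge d(S)/2$. Thus $\lambda$ is $7/8$-good.

One phase turns an $\eta$-good vector, with $\eta\le7/8$, into an $\eta/2$-good one. Let $\theta=\eta/6$. Each $v$ learns the maximum $\lambda'_v$ of $\lambda$ within distance $R_\theta$. It \emph{takes part} in test $z$ for every integer power $z$ of $1-\theta$ in $[\lambda'_v,\lambda'_v/(1-\eta)]$. Test $z$ runs Algorithm \ref{alg:dual}, with accuracy $\theta$ and all budgets $z$, on the subgraph induced by its participants. The new value of $v$ is the largest of $\lambda'_v$ and those $z$ in whose test $v$ has a deficient edge. By Lemma \ref{lem:solver}(b), this value is at most $D$.

Each vertex takes part in $O(1)$ tests. Each value is described by a phase number and an exponent, so it has $O(\log n)$ bits. The phase therefore takes $O((\log n)/\eta)$ rounds.

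Now let $d(S)>0$. Lemma \ref{lem:ldd} gives $S'\subseteq S$ of diameter at most $R_\theta$ with $d(S')\ge(1-\theta)d(S)$. All $v\in S'$ have $\lambda'_v\ge(1-\eta)d(S')$. Let $z$ be the power of $1-\theta$ with $(1-\theta)^2d(S')\le z<(1-\theta)d(S')$. Either some $v\in S'$ has $\lambda'_v\ge z$, or all of $S'$ takes part in test $z$. In the second case $E(S')$ contains a deficient edge, by Lemma \ref{lem:solver}(a). In both cases some new value in $S'$ is at least $z\ge(1-\theta)^3d(S)\ge(1-\eta/2)d(S)$.

We stop once $\eta\le\beta/2$. The running times form a geometric series with sum $O((\log n)/\beta)$. Finally, each vertex takes the maximum value within distance $R_{\beta/2}$. Given $S$, partition it by Lemma \ref{lem:ldd} with parameter $\beta/2$. Every vertex of a part $S_i$ now has value at least $(1-\beta/2)d(S_i)$. Hence $\lambda(S)\ge(1-\beta/2)\sum_i|E(S_i)|\ge(1-\beta)|E(S)|$.
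\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Apply Lemma \ref{lem:estimate} with $\beta=\eps/2$, and broadcast $\tilde D=\max_v\lambda_v$ in $O(\diam(G))$ rounds. Then $(1-\eps/2)D\le\tilde D\le D$, so it suffices to solve $\DS(\tilde D,\eps/2)$.
\end{proof}

\section{An Optimal Algorithm for Low Outdegree Orientation}\label{sec:orient}

A \emph{fractional orientation} divides each edge $e=uv$ into \emph{shares} $x_{eu},x_{ev}\ge0$ with sum $1$. The \emph{load} of $u$ is $x(u)=\sum_{e\ni u}x_{eu}$. If all shares are $0$ or $1$, we direct $e$ away from the endpoint with share $1$, and the loads are the outdegrees.

\begin{lemma}\label{lem:frac}
For $0<\beta<1$, a fractional orientation with loads at most $(1+\beta)D$ can be computed in $O((\log n)/\beta)$ rounds.
\end{lemma}
\begin{proof}
Let $\theta=\beta/4$, and apply Lemma \ref{lem:estimate} with parameter $\theta$. Run Algorithm \ref{alg:dual} with accuracy $\theta$ and budgets $z_v=\lambda_v/(1-\theta)$. All sets satisfy $z(S)\ge|E(S)|$, so no edge is deficient by Lemma \ref{lem:solver}(b). The shares $x_{eu}=\bar\alpha_{eu}/(\bar\alpha_{eu}+\bar\alpha_{ev})$ give loads at most $D/(1-\theta)^2\le(1+\beta)D$.
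\end{proof}

The main work of this section is the following rounding theorem.

\begin{theorem}\label{thm:round}
Let $K\ge1$ be a known integer. Suppose that every vertex $u$ holds an integer $b_u\in[0,K]$, and that we are given a fractional orientation with $x(u)\le b_u+2^{-12}$ for all $u$. Then an orientation in which each $u$ has outdegree at most $b_u+1$ can be computed in $O(K\log n)$ rounds.
\end{theorem}

\paragraph{Splitting tools} We work with loopless multigraphs that have at most $n^2$ edges, each of which is a communication link. For an orientation, let $\disc(u)$ be the outdegree of $u$ minus its indegree.

We use the path decompositions of \cite{GHKMSU17}. A vertex \emph{joins} two of its edges by declaring them consecutive on a trail. Suppose that the joins partition the edges of $H$ into trails of length at most $\ell$, each with two ends. A trail whose ends are at the same vertex is directed along itself and dropped. Every other trail is replaced by one edge between its ends. We call the result $H'$ an \emph{$\ell$-contraction} of $H$.

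The trails are edge-disjoint, so a round of $H'$ can be simulated in $\ell$ rounds of $H$. An orientation of $H'$ lifts to an orientation of $H$ with the same values $\disc(u)$. In the lift, one of any two edges joined at $u$ enters $u$ and the other leaves it. Contractions never increase degrees, and their lengths multiply under composition. If no edge is joined at both ends, we get a $2$-contraction.

The first of the following lemmas is known. Sinkless orientation in $O(\log n)$ \congest{} rounds is due to Nolin, as reported in \cite[Lemma 42]{BMV26}. We prove the form that we need in Appendix \ref{app:proofs}. The other two lemmas are proved in Section \ref{sec:split}.

\begin{lemma}\label{lem:sinkless}
In $O(\log n)$ rounds, a multigraph can be oriented so that each $u$ has outdegree at least $\lfloor\deg(u)/3\rfloor$.
\end{lemma}

\begin{lemma}\label{lem:split}
Suppose that a multigraph is given with a $K$-orientation, and let $\sigma\ge2$. An orientation with $\disc(u)\le\sigma$ for all $u$ can be computed in $O((1+K/\sigma)\log n)$ rounds.
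\end{lemma}

\begin{lemma}\label{lem:exact}
Let $H$ be a multigraph of maximum degree $O(K)$, and let $X$ be a vertex set. Suppose that every $u\in X$ with $s$ edges inside $X$ has at least $4\lceil s/1000\rceil$ edges leaving $X$. An orientation with $\disc\le2$ everywhere and $\disc\le1$ on $X$ can be computed in $O(K\log n)$ rounds.
\end{lemma}

We also use that a graph of maximum degree $\Delta$ can be properly $(\Delta+1)$-colored in $O(\Delta+\log^*n)$ deterministic \congest{} rounds \cite{BEG22}. Going through the color classes gives a maximal independent set within the same bound.

\paragraph{Rounding one bit} We are at \emph{level} $j$ if all shares are multiples of $2^{-j}$. The \emph{excess} of $u$ is then the integer $Y_j(u)=2^j(x(u)-b_u)$. An edge is \emph{fractional} if its shares are not $0$ and $1$. For $j\ge1$, it is \emph{odd} or \emph{even} according to the parity of $2^jx_{eu}$, which is the same at both endpoints.

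\emph{Step $j$} forms a multigraph $H_j$ with one copy of each odd edge and two copies of some chosen even fractional edges. It then orients $H_j$. Each copy of $e$ that is directed from $u$ to $v$ moves $2^{-j}$ from $x_{ev}$ to $x_{eu}$. The result is a fractional orientation at level $j-1$, and
\begin{equation}\label{eq:step}
Y_{j-1}(u)=\tfrac12\big(Y_j(u)+\disc(u)\big).
\end{equation}
An edge that is no longer fractional never changes again.

\begin{proof}[Proof of Theorem \ref{thm:round}]
There are three stages.

\medskip\noindent\emph{Stage 1: reaching excess $2$.} Direct each edge away from an endpoint whose share is at least $1/2$. This is a $2K$-orientation, which we keep as an auxiliary structure. Let $J=12+\lceil\log_2(2K)\rceil$. Round the share at the tail of each edge up to a multiple of $2^{-J}$, and round the other share down. We are now at level $J$, with $x(u)\le b_u+2\cdot2^{-12}$.

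In steps $j=J,\dots,13$, let $H_j$ consist of the odd edges. Orient it by Lemma \ref{lem:split}, using the auxiliary orientation and $\sigma_j=2(4/3)^{j-12}$. The loads grow by at most $\sum_{j\ge13}2^{-j}\sigma_j=4\cdot2^{-12}$, so $Y_{12}\le6$. These steps take
\[
O\Big(\sum_{j=13}^J(1+K/\sigma_j)\log n\Big)=O(K\log n)
\]
rounds. Three more steps with $\sigma=2$ give $Y_{11}\le4$, $Y_{10}\le3$ and $Y_9\le2$, by \eqref{eq:step} and integrality.

Each of the nine remaining steps applies Lemma \ref{lem:exact} with some set $X$. By \eqref{eq:step} and integrality, such a step keeps all excesses at most $2$. It brings the excesses in $X$ down to at most $1$, and an excess that is at most $1$ stays so. It is therefore enough to put every vertex into $X$ once.

Let $F$ be the graph of fractional edges at level $9$. Its maximum degree is at most $2^9K+2$, so all later multigraphs have maximum degree $O(K)$. Call $u$ \emph{heavy} if $\deg_F(u)>1000$, and \emph{light} otherwise.

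\medskip\noindent\emph{Stage 2: heavy vertices.} We first divide $V$ into four classes so that at least half of the edges of $F$ at each vertex lead to other classes. This is the two-sweep method of \cite{BE09,BHLOS19}. Color $F$ properly with $O(K)$ colors. In increasing order of color, each vertex picks a first bit that at most half of its lower-colored neighbors have picked. In decreasing order, it picks a second bit that at most half of its higher-colored neighbors have picked. Its class is the pair of bits. We number the classes $9,8,7,6$.

Apply Lemma \ref{lem:sinkless} to the edges of $F$ between different classes, and let each vertex \emph{own} its outgoing edges. Then $u$ owns at least $\lfloor\deg_F(u)/6\rfloor$ edges. Ownership stays fixed during this stage.

In step $j=9,8,7,6$, let $X$ be the set of heavy vertices of class $j$. The multigraph $H_j$ doubles exactly the even fractional edges owned by vertices of $X$. Every $u\notin X$ joins in pairs its owned edges with $x_{eu}=2^{-j}$. It does the same for its owned edges with $x_{eu}=1-2^{-j}$. At most one edge of each kind is left over. Only owners make joins, so we get a $2$-contraction $H'_j$. We orient $H'_j$ by Lemma \ref{lem:exact} and lift the result.

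We must check the hypothesis of that lemma. Suppose that $u\notin X$ owns $f$ fractional edges before a step. Only edges of the two kinds above can stop being fractional, since the even edges owned by $u$ are not in $H_j$. In each joined pair one share rises and the other falls, so one of the two edges stays fractional. Hence $u$ owns at least $f/2-1$ fractional edges afterwards.

A heavy vertex $u$ waits at most three steps for its turn. At that point the number of fractional edges it owns is at least
\[
\frac{\lfloor\deg_F(u)/6\rfloor}{8}-\frac74\ \ge\ \frac{\deg_F(u)}{48}-2\ \ge\ 4\left\lceil\frac{\deg_F(u)}{1000}\right\rceil.
\]
These edges appear unjoined in $H'_j$, and they leave $X$. No other edge at $u$ is doubled, so $u$ has at most $\deg_F(u)$ edges of $H'_j$ inside $X$. Thus Lemma \ref{lem:exact} applies.

\medskip\noindent\emph{Stage 3: light vertices.} At level $5$, consider the graph of fractional edges between light vertices. For $i=1,\dots,4$, compute a maximal independent set $I_i$ of what remains of this graph after deleting $I_1,\dots,I_{i-1}$. Let $I_5$ contain the other light vertices.

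In step $j=5,\dots,1$, take $X=I_j$ and double the even fractional edges that leave $X$. In step $5$, a vertex of $I_5$ has at most $1000$ edges inside $I_5$ and an edge to each of $I_1,\dots,I_4$. In the later steps, $X$ spans no edge of $H_j$. So Lemma \ref{lem:exact} applies each time.

Stages 2 and 3 take $O(K\log n)$ rounds. At the end $Y_0(u)\le1$ for all $u$, as required.
\end{proof}

\restate{Theorem \ref{thm:orient}}{An orientation with outdegrees at most $\max\{(1+\eps)D,\lceil D\rceil+1\}$ can be computed deterministically in $O((\log n)/\eps)$ \congest{} rounds, given only $n$ and $\eps$.}
\begin{proof}
Let $K=\lceil8/\eps\rceil+1$, and apply Lemma \ref{lem:frac} with $\beta=2^{-12}/K$. Each vertex distributes its edges among virtual copies of itself. It goes through its edges and opens a new copy whenever the next edge would raise the load of the current copy above $K$. All copies but the last thus have load more than $K-1$. A copy of load $s$ sets $b=\lceil s-2^{-12}\rceil\in[0,K]$. We apply Theorem \ref{thm:round} to the graph of copies. The total time is $O(K\log n)$.

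If $D\le K-1$, all loads are at most $D+2^{-12}\le K$. Every vertex then has one copy, with $b\le\lceil D\rceil$, and its outdegree is at most $\lceil D\rceil+1$.

Otherwise $D>8/\eps$. A vertex $u$ has at most $x(u)/(K-1)+1$ copies, and the outdegree of each exceeds its load by at most $2$. Since $\beta\le\eps/8$, the outdegree of $u$ is at most
\[
\Big(1+\frac2{K-1}\Big)x(u)+2\le\Big(1+\frac\eps4\Big)\Big(1+\frac\eps8\Big)D+\frac{\eps D}4\le(1+\eps)D.\qedhere
\]
\end{proof}

One case outside the problem of \cite{SV20} remains open. If $(1+\eps)D\le\lceil D\rceil$, one may hope for an optimal $\lceil D\rceil$-orientation in $O((\log n)/\eps)$ rounds. Appendix \ref{app:local} achieves this in the \local{} model when $\lceil D\rceil$ is given. We do not know how to do so in the \congest{} model.

\subsection{Faster Splitting in the CONGEST Model}\label{sec:split}

We start from a slow procedure. It follows the approach of \cite{GHKMSU17}, and Appendix \ref{app:proofs} gives a proof for the \congest{} model.

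\begin{lemma}\label{lem:crude}
For every integer $q\ge2$, an $O(q^4)$-contraction of $H$ in which each $u$ has degree at most $4\lceil\deg_H(u)/q\rceil$ can be computed in $O(q^4\log n)$ rounds.
\end{lemma}

As in \cite{GHKMSU17}, we use it to nearly halve the degrees again and again. The early halvings are cheap because the trails are still short, so we make them much more accurate than the late ones. This gives a linear dependence on $K/\sigma$. Maus, Nolin and Schager \cite{MNS26} obtained a linear dependence on the inverse relative discrepancy in the \local{} model. They use hypergraph sinkless orientation, for which they also give \congest{} algorithms.

\begin{proof}[Proof of Lemma \ref{lem:split}]
Each vertex first joins its incoming edges in pairs. This gives a $2$-contraction of maximum degree at most $\Delta_0=K+1$. Let $\sigma'=\max\{\sigma,24\}$, and let $h\ge0$ be the least integer with $30\cdot2^{-h}\Delta_0\le\sigma'/2$. Then $2^h=O(1+K/\sigma)$.

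For $i=0,\dots,h-1$, do the following with $q_i=\lceil8\cdot2^{(h-i)/5}\rceil$. Apply Lemma \ref{lem:crude} to the current multigraph, orient the contraction arbitrarily, lift the orientation, and forget that contraction. A vertex of degree $s$ now has indegree at most $s/2+2\lceil s/q_i\rceil$. Let each vertex join its outgoing edges in pairs. The resulting $2$-contraction is the next multigraph, and its maximum degree satisfies
\[
\Delta_{i+1}\le\tfrac12(1+4/q_i)\Delta_i+3.
\]
Each factor $\frac12(1+4/q_i)$ is at most $3/4$. Moreover, $\prod_i(1+4/q_i)\le\exp\big(\frac12\sum_{k\ge1}2^{-k/5}\big)<30$. Hence $\Delta_h\le30\cdot2^{-h}\Delta_0+12\le\sigma'$. The number of rounds is
\[
O\Big(\sum_{i<h}2^iq_i^4\log n\Big)=O\Big(2^h\log n\sum_{i<h}2^{-(h-i)/5}\Big)=O(2^h\log n).
\]

If $\sigma\ge24$, any orientation of the last multigraph will do. Otherwise, apply Lemma \ref{lem:crude} with $q=24$ to reach maximum degree $4$. Then apply Lemma \ref{lem:sinkless} and reverse all edges. Every vertex of degree $3$ or $4$ now has an incoming edge, so $\disc\le2$. This takes another $O(2^h\log n)$ rounds.
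\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
Apply Lemma \ref{lem:crude} to $H[X]$ with $q=1000$, and keep the other edges of $H$. Each $u\in X$ now has at least as many edges leaving $X$ as inside $X$. It joins each inside edge to a different leaving edge, and then joins its remaining leaving edges in pairs.

Every join uses a leaving edge, and such an edge is not joined at its other end. So each trail contains at most two joins. We obtain an $O(1)$-contraction of $H$ in which all vertices of $X$ have degree at most $1$. Any orientation of it has outdegrees $O(K)$, so we can apply Lemma \ref{lem:split} with $\sigma=2$.
\end{proof}

\appendix
\section{Low Outdegree Orientation in the LOCAL Model}\label{app:local}

The following adapts the Hall graph argument of Brandt et al.\ \cite{BMNSU25}. None of our other results depends on it.

\begin{proposition}
Given an integer $k\ge(1+\eps)D$, a $k$-orientation can be computed deterministically in $O((\log n)/\eps)$ \local{} rounds.
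\end{proposition}
\begin{proof}
Call $S\subseteq V$ \emph{closed} if each edge that touches $S$ can be assigned to an endpoint in $S$, with at most $k$ edges per vertex. Let $R=\lceil\log_{1+\eps}n^2\rceil$. For each edge $e$, compute an inclusion-maximal closed set $S_e$ among the vertices within distance $R$ of $e$, together with its assignment.

We claim that $e$ touches $S_e$. Suppose not, and work in $G'=G-S_e$. Let $t(U)$ count the edges of $G'$ that touch $U$, and let $U_i$ be the set of vertices within distance $i$ of $e$. Some $i\le R$ has $|E(U_{i+1})|\le(1+\eps)|E(U_i)|$, and so $t(U_i)\le k|U_i|$. Choose a minimal non-empty $U\subseteq U_i$ with $t(U)\le k|U|$. For non-empty $W\subseteq U$, the number of edges that touch $U$ only in $W$ is $t(U)-t(U\setminus W)\le k|W|$. By Hall's theorem, $U$ is closed in $G'$. Then $S_e\cup U$ is closed in $G$, contrary to maximality.

Order the edges by the IDs of their endpoints. Each edge $f$ follows the assignment of the first $e$ such that $f$ touches $S_e$, and it is directed away from the vertex it is assigned to. A vertex $v$ can receive edges only from the assignment of the first $e$ with $v\in S_e$. Hence its outdegree is at most $k$.
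\end{proof}

\section{Deferred Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:sinkless}]
Split each $u$ into $\lfloor\deg(u)/3\rfloor$ copies of degree $3$ and at most one copy of degree $1$ or $2$. There are at most $2n^2$ copies, and it suffices to give each copy of degree $3$ an outgoing edge. Let $r=\lceil\log_2(2n^2)\rceil+1$.

Flood the smallest ID for $2r$ rounds. Each $v$ learns the smallest ID $\mu(v)$ within distance $2r$, and its distance $h(v)$ from the vertex with that ID. If $h(v)>0$, then $v$ selects an edge $vp$ on which $\mu(v)$ first arrived. The pair $(\mu(p),h(p))$ is lexicographically smaller than $(\mu(v),h(v))$, so no edge is selected from both sides. Direct each selected edge away from the vertex that selected it, and direct the other edges arbitrarily.

Only the \emph{roots}, the vertices with $h(v)=0$, may still lack an outgoing edge. They are more than $2r$ apart, so their balls of radius $r$ are disjoint. Each root builds a BFS tree of its ball. The ball contains a vertex of degree at most $2$ or spans a non-tree edge, since otherwise it would have at least $2^r>2n^2$ vertices. The root picks one such vertex or edge by a convergecast.

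For a vertex, direct the tree path to it away from the root. For an edge, direct the cycle that it closes in the tree cyclically, and direct the tree path from the root toward this cycle. Every vertex of degree $3$ on the path or the cycle now has an outgoing edge, and the edges at all other vertices are unchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crude}]
Split each $u$ into $\lceil\deg_H(u)/q\rceil$ copies of degree at most $q$. It suffices to reduce the degree of every copy to at most $4$.

Apply Lemma \ref{lem:sinkless}, and let each vertex join its outgoing edges in pairs. This $2$-contraction reduces a degree $s\ge6$ to at most $s-2\lfloor s/6\rfloor\le9s/11$. Since $(9/11)^4<1/2$, all degrees are at most $5$ after $4\lceil\log_2q\rceil$ repetitions. So far we have an $O(q^4)$-contraction and have used $O(q^4\log n)$ rounds.

Let $F$ be the subgraph induced by the vertices of degree $5$. Compute a maximal set $I$ of vertices with pairwise distance at least $3$ in $F$. This is a maximal independent set in a graph of bounded degree. Let $A$ and $B$ be the sets of vertices at distance $1$ and $2$ from $I$ in $F$. Then $I,A,B$ partition the vertices of $F$, and each vertex of $A$ has exactly one neighbor in $I$. We make three more contractions.
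\begin{enumerate}
\item Each vertex of $B$ joins one of its edges to $A$ with any other edge. An edge to $A$ is not joined at its end in $A$, so each trail has at most two joins. The edges at $I$ are unchanged.
\item Each vertex of $A$ that still has degree $5$ sets aside one edge to $I$. Lemma \ref{lem:sinkless}, applied to all edges that are not set aside, gives it an outgoing edge. It joins this edge with the one it set aside. No edge is joined at both ends. The set $I$ stays independent, because no vertex of $A$ has two different neighbors in $I$.
\item Each vertex of $I$ that still has degree $5$ joins any two of its edges. Since $I$ is independent, no edge is joined at both ends.
\end{enumerate}
Together these form a $12$-contraction of maximum degree at most $4$. They take $O(\log n)$ simulated rounds, that is, $O(q^4\log n)$ rounds of $H$.
\end{proof}

\end{document}
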